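\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A sharp threshold for entropic repulsion between two walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study height functions $\Z^d\to\{-S,\dots,S\}$ with an even, convex gradient interaction $W$. Mihailescu and Peled proved that the Gibbs measure is unique at all temperatures if $W$ is both super-Gaussian and a mixture of Gaussians, as is $W(n)=|n|^p$ for $1\le p\le2$. We show:
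\begin{itemize}
\item For \emph{every} $p>2$, uniqueness fails for suitable $S$ at an intermediate temperature in all high dimensions. Thus $p=2$ is the exact threshold.
\item Uniqueness holds for every convex mixture of Gaussians, super-Gaussian or not.
\item For super-Gaussian $W$, positive definiteness of $e^{-\beta W}$ suffices. It also gives exponential decay of correlations, with no strict convexity assumption. Super-Gaussianity alone does not imply uniqueness.
\end{itemize}
\end{abstract}

\section{Introduction}

A random surface held between a floor and a ceiling has the most room to fluctuate halfway between them. If the heights are integers and the number of layers is odd, one therefore expects a single Gibbs measure, centered on the middle layer.

Mihailescu--Peled~\cite{MP} confirmed this for all convex interactions on $\Z^2$, and at high and low temperatures in every dimension. At intermediate temperatures in dimensions $d\ge3$, their uniqueness theorem \cite[Theorem 1.6]{MP} requires the interaction to be super-Gaussian and a mixture of Gaussians. For exponential decay it must in addition be strictly convex or equal to $|n|$. They also gave counterexamples to uniqueness, all with $W(1)=W(0)$, and predicted that uniqueness fails for $|n|^p$ when $p$ and $d$ are large.

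In this work we weaken the hypotheses of their theorem and find its exact range within the family $|n|^p$. The predicted failure does not need $p$ to be large: it occurs as soon as $p>2$. In a window of temperatures, such a surface prefers a half-integer mean height, and it then has to choose a side of the middle layer.

\subsubsection*{Motivation and related literature}

The confined integer-valued model was studied by Bricmont--El Mellouki--Fr\"ohlich~\cite{BEF}; see \cite{MP} for its history. For the quadratic interaction, exponential decay in the subcritical regime is due to Gunaratnam--Krachun--Panagiotis~\cite{GKP} and Panagiotis--Veitch~\cite{PV}.

Flat phases of half-integer mean height are known in surface physics as disordered flat phases~\cite{RN}. For $S=1$ and $p>2$ our model is a Blume--Emery--Griffiths model with repulsive biquadratic coupling, whose mean-field theory is discussed in~\cite{HB}.

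Mean-field predictions were transferred to high-dimensional lattices by Biskup--Chayes~\cite{BC}. They rely on reflection positivity through bonds, which is not available for our examples. The counterexamples of \cite{MP} rest on the work of Peled--Spinka~\cite{PS}. For the hard-core model, coexistence was recently proved by Hadas--Peled~\cite{HP} up to a logarithmic factor from the mean-field threshold, and by Keevash~\cite{Kee} down to that threshold.

\subsection{Main results}

Let $d\ge2$ and $S\ge1$ be integers, $\beta>0$ and $\rho\in\R$. The configurations are the functions $\sigma\colon\Z^d\to\{-S,\dots,S\}$, and the formal Hamiltonian is
\[
\beta\sum_{\{i,j\}\colon i\sim j}W(\sigma_i-\sigma_j)+\rho\sum_i\sigma_i^2 .
\]
Throughout, $W\colon\Z\to\R$ is even, $W(0)=0$, and $W^{(2)}(n):=W(n+1)-2W(n)+W(n-1)\ge0$. We denote the set of Gibbs measures by $\mathcal G(d,\beta,\rho)$. The main case is $\rho=0$.

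The interaction is \emph{super-Gaussian} if $W^{(2)}$ is non-increasing on $\N=\{0,1,\dots\}$. It is a \emph{mixture of Gaussians} if, for each $\beta$, $e^{-\beta W(n)}$ is the integral of $e^{-an^2/2}$ against a finite positive measure on $a\in[0,\infty)$.

A \emph{weight} is an even log-concave function $w\colon\Z\to(0,\infty)$. It is \emph{positive definite} if it is the Fourier transform of a positive measure on the circle. We call it \emph{single-well} if
\[
q(n):=\frac{w(n+1)+w(n-1)}{w(n)}\quad\text{is non-decreasing on }\N,
\]
and \emph{admissible} if it has both properties. If $W$ is super-Gaussian, then $e^{-\beta W}$ is single-well (Lemma~\ref{lem:tp}). If $W$ is a mixture of Gaussians, then $e^{-\beta W}$ is positive definite. Our first result therefore contains \cite[Theorem 1.6]{MP}.

\begin{theorem}[Admissible weights]\label{thm:adm}
Assume that $e^{-\beta W}$ is admissible. There is $\rho_*>0$ such that for every $\rho>-\rho_*$ there is a unique Gibbs measure $\mu$. Moreover, there are $C,c>0$ such that all local functions $f,g$ satisfy
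\[
|\mu(fg)-\mu(f)\mu(g)|\le C\|f\|_\infty\|g\|_\infty|\supp f|\,e^{-c\dist(\supp f,\supp g)}.
\]
\end{theorem}

\begin{theorem}[Mixtures]\label{thm:mix}
Assume that $e^{-\beta W}$ agrees on $\{-2S,\dots,2S\}$ with a finite sum of admissible weights. This holds for every $\beta$ if $W$ is a mixture of Gaussians. Then there is $\rho_*>0$ such that $|\mathcal G(d,\beta,\rho)|=1$ for all $\rho>-\rho_*$.
\end{theorem}

\begin{remark}
By Schoenberg's theorem, Theorem~\ref{thm:adm} applies at all temperatures when $W^{(2)}$ is positive definite and non-increasing on $\N$, for instance when $W^{(2)}(n)=(3-|n|)_+$. Theorem~\ref{thm:mix} applies to $W(n)=n^2+8\ln(1+n^2)$, which is not super-Gaussian.
\end{remark}

Our main result goes in the opposite direction.

\begin{theorem}[Non-uniqueness for all $p>2$]\label{thm:p}
Let $W(n)=|n|^p$ with $p>2$. There are $S\ge1$, $b>0$ and $d_0$ such that $|\mathcal G(d,\frac b{2d},0)|\ge2$ for all $d\ge d_0$. One can take $S=1$ and $b=1+2^{1-p}$ if $p\ge\log_25$, and $S=3$ and $b=3/(2^p-1)$ if $\frac{33}{16}\le p\le\log_25$.
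\end{theorem}

Since $|n|^p$ is a mixture of Gaussians for $p\le2$, we obtain a dichotomy.

\begin{corollary}
Let $W(n)=|n|^p$ with $p\ge1$, and let $\rho=0$. The Gibbs measure is unique for all $d$, $S$ and $\beta$ if and only if $p\le2$.
\end{corollary}

The possibility of removing the mixture assumption altogether is raised in \cite[Remark 6.3]{MP}. This cannot be done.

\begin{theorem}[A super-Gaussian counterexample]\label{thm:sg}
Let $W(n)=n^2+\eps(3|n|-2)_+$, which is strictly convex on $\Z$ and super-Gaussian. For every sufficiently small $\eps>0$ there are $S$, $b$ and $d_0$ such that $|\mathcal G(d,\frac b{2d},0)|\ge2$ for all $d\ge d_0$.
\end{theorem}

Three questions are left open. We do not know whether positive definiteness alone implies uniqueness for convex $W$, whether correlations decay exponentially throughout the setting of Theorem~\ref{thm:mix}, or whether Theorem~\ref{thm:p} has an analog in $d=3$.

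\subsection{Organization of the paper and proof ideas}

Section~\ref{sec:pre} recalls the percolation representation from \cite{MP}. In Section~\ref{sec:mon} we prove that it is monotone for single-well weights, extending the absolute value FKG inequality of Lammers--Ott~\cite{LO}.

Section~\ref{sec:uni} proves Theorems~\ref{thm:adm} and~\ref{thm:mix}. As in \cite{DL,MP}, we trade the walls for a mass. Positive definiteness then gives a Gaussian bound on the magnetization. The bound allows each edge its own weight, so it passes to mixtures. Exponential decay follows by the method of \cite{DRT}. We bound the influence of an edge by that of its endpoints, so that only $\rho$ has to be varied. This is what removes strict convexity.

Section~\ref{sec:mf} shows that mean-field symmetry breaking implies non-uniqueness in high dimensions, by sprinkling in the manner of Ajtai--Koml\'os--Szemer\'edi~\cite{AKS}. Section~\ref{sec:ex} establishes the symmetry breaking. Near $p=2$ the mechanism is the following. For a discrete Gaussian of variance $s^2$, entropy favors an integer mean by an amount of order $e^{-2\pi^2s^2}$. The energy $|n|^{2+\eps}$ favors a half-integer mean by about $\eps e^{-\pi^2s^2}$. The second effect wins once $s^2$ is of order $\ln(1/\eps)$.

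\section{Preliminaries and notation}\label{sec:pre}

Let $B_N=\{x\in\Z^d\colon|x|_\infty\le N\}$, $\partial B_N=B_N\setminus B_{N-1}$ and $w=e^{-\beta W}$. We write $\mu^\pm_\Lambda$ for the measures in a finite set $\Lambda$ with boundary values $\pm S$. By the FKG inequality, all other boundary conditions give measures lying stochastically between these two, and $\mu_\Lambda^+$ decreases to a translation-invariant Gibbs measure $\mu^+$. One has $\mu^+(\sigma_0)\ge0$, with equality exactly when the Gibbs measure is unique \cite[Section 2 and Theorem 3.3]{MP}.

Write $\sigma=\kappa\varphi$, where $\varphi=|\sigma|$ and $\kappa_x$ is the sign of $\sigma_x$, chosen uniformly if $\sigma_x=0$. For signs $\kappa,\kappa'$ and $a,a'\in\N$,
\[
w(\kappa a-\kappa'a')=w(a+a')+\bigl(w(a-a')-w(a+a')\bigr)\mathbf 1_{\kappa=\kappa'}.
\]
Given $\varphi$, the signs thus form a ferromagnetic Ising model. Let $\omega$ be the associated random cluster configuration. Its edge parameters are $1-w(\varphi_i+\varphi_j)/w(\varphi_i-\varphi_j)$, and by log-concavity they are non-decreasing in $\varphi$. For a box $\Lambda$, let $\pi_\Lambda$ be the law of $(\varphi,\omega)$ obtained from $\mu_\Lambda^+$. Clusters not attached to $\Lambda^c$ have uniform signs, so
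\begin{equation}\label{eq:ES}
\pi_\Lambda(0\leftrightarrow\Lambda^c)\le\mu^+_\Lambda(\sigma_0)\le S\,\pi_\Lambda(0\leftrightarrow\Lambda^c).
\end{equation}
By \cite[Theorem 4.5]{MP}, uniqueness is equivalent to
\begin{equation}\label{eq:noperc}
\lim_{N\to\infty}\ \lim_{\Lambda\uparrow\Z^d}\pi_\Lambda(0\leftrightarrow\partial B_N)=0 .
\end{equation}

We freely use the inequalities of Griffiths, FKG and Holley, and the comparison inequalities for random cluster measures \cite{GHM,Gri}. A positive function $F$ is \emph{log-supermodular} if $F(x\vee y)F(x\wedge y)\ge F(x)F(y)$. On a product of chains, it is enough to check this for two coordinates at a time. Entropy and relative entropy are denoted by $H(\cdot)$ and $D(\cdot\|\cdot)$.

\section{Monotonicity of the percolation representation}\label{sec:mon}

\begin{lemma}\label{lem:tp}
\textup{(a)} If $W$ is super-Gaussian, then $e^{-\beta W}$ is single-well.

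\textup{(b)} If $w$ is a single-well weight and $\lambda\in[0,1]$, then $K(a,a')=w(a-a')+\lambda w(a+a')$ is log-supermodular on $\N^2$.
\end{lemma}

\begin{proof}
(a) For $n\ge0$ and $s=\beta(W(n+1)-W(n))\ge0$,
\[
q(n+1)-q(n)=e^{s}\bigl(1-e^{-\beta W^{(2)}(n)}\bigr)-e^{-s}\bigl(1-e^{-\beta W^{(2)}(n+1)}\bigr)\ge0.
\]
(b) The function $\Delta(n)=w(n)^2-w(n+1)w(n-1)$ is non-negative. It is non-increasing on $\N$, because $\Delta(n)-\Delta(n+1)=w(n)w(n+1)(q(n+1)-q(n))$. With $u=|a-a'|$ and $v=a+a'+1>u$, we get
\begin{multline*}
K(a,a')K(a+1,a'+1)-K(a+1,a')K(a,a'+1)\\
=\Delta(u)-\lambda^2\Delta(v)+\lambda w(u)w(v)\bigl(q(v)-q(u)\bigr)\ge0.\qedhere
\end{multline*}
\end{proof}

\begin{proposition}\label{prop:super}
Let $(V,E)$ be a finite graph, possibly with parallel edges. Let $F\subset E$, and let $w_e$, $e\in E\setminus F$, be single-well weights. Then
\[
Z(\varphi,\xi)=\sum_{\kappa\in\{\pm1\}^V}\ \prod_{e=ij\notin F}w_e(\kappa_i\varphi_i-\kappa_j\varphi_j)\prod_{e=ij\in F}(1+\xi_e\kappa_i\kappa_j)
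\]
is log-supermodular on $\N^V\times\{0,1\}^F$.
\end{proposition}

\begin{proof}
Give each edge its own copies of the variables $\varphi_i,\varphi_j$. It suffices to prove log-supermodularity in this larger set of variables. The factor of an edge $e=ij$ has the form $c_e(1+r_e\kappa_e)$, where $\kappa_e=\kappa_i\kappa_j$, $c_e>0$, and $r_e\in[0,1]$ is non-decreasing in the variables of $e$.

Take two variables belonging to distinct edges $e,e'$. As a function of these, $Z$ is proportional to
\[
c_ec_{e'}\bigl(1+r_e\langle\kappa_e\rangle+r_{e'}\langle\kappa_{e'}\rangle+r_er_{e'}\langle\kappa_e\kappa_{e'}\rangle\bigr),
\]
where $\langle\cdot\rangle$ is the Ising ferromagnet formed by the other edges. This is log-supermodular because $\langle\kappa_e\kappa_{e'}\rangle\ge\langle\kappa_e\rangle\langle\kappa_{e'}\rangle$.

As a function of the two variables of a single edge $e$, $Z$ is proportional to $w_e(a-a')+\lambda w_e(a+a')$ with $\lambda=(1-\langle\kappa_e\rangle)/(1+\langle\kappa_e\rangle)\in[0,1]$. Lemma~\ref{lem:tp}(b) applies.
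\end{proof}

For the rest of this section, let $w$ be single-well and let $X=(\varphi,\omega)$ have law $\pi_\Lambda$. Call a set $A$ of vertices and edges \emph{complete} if it contains all endpoints in $\Lambda$ of its edges. Contract $\Lambda^c$ to one vertex. Given $X_A$, the law of $\varphi$ is then proportional to $Z(\varphi,\xi)$ times single-site factors, where $\xi$ is the restriction of $\omega$ to $A$. Given also $\varphi$, the remaining edges follow a random cluster measure which increases with $(\varphi,\xi)$. Proposition~\ref{prop:super} and the FKG and Holley inequalities therefore give:
\begin{enumerate}
\item[(M)] \emph{$\pi_\Lambda$ is positively associated, and for complete $A$ the law $\pi_\Lambda(\cdot\mid X_A)$ is stochastically non-decreasing in $X_A$.}
\end{enumerate}

The next inequality is from \cite{DRT,GKP} and \cite[Appendix A]{MP}. We recall the argument of \cite{DRT}, which needs only (M).

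\begin{lemma}\label{lem:osss}
Let $f$ be the indicator of an increasing event. Suppose that $f$ is determined by an algorithm which queries the coordinates of $X$ one at a time, the queried set always being complete. If it queries $z$ with probability $\delta_z$, then $\Var f\le\sum_z\delta_z\Cov(f,X_z)$.
\end{lemma}

\begin{proof}
Let $U_t,V_t$ be independent uniform variables. Generate $X$ in the order $z_1,z_2,\dots$ of the queries, using $U_t$ and the conditional quantile function at step $t$. After the algorithm stops, at time $\tau$, continue with the remaining vertices and then the remaining edges. For $0\le t\le\tau$, generate $Y^t$ in the same order from
\[
V_1,\dots,V_t,U_{t+1},\dots,U_\tau,V_{\tau+1},\dots
\]
Then $f(Y^0)=f(X)$, while $Y^\tau$ is an independent copy of $X$. Hence $2\Var f\le\E\sum_{t\le\tau}|f(Y^t)-f(Y^{t-1})|$.

Condition on $U_1,\dots,U_{t-1}$, on the event $t\le\tau$. This fixes $A=\{z_1,\dots,z_{t-1}\}$ and $z=z_t$. Both $Y^{t-1}$ and $Y^t$ have law $\pi_\Lambda$. They agree on $A$, their values at $z$ are conditionally independent, and by (M) they are ordered as these values are. Therefore
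\[
\E|f(Y^t)-f(Y^{t-1})|\le\E\bigl[(f(Y^t)-f(Y^{t-1}))(Y^t_z-Y^{t-1}_z)\bigr]=2\,\E\Cov(f,X_z\mid X_A).
\]
This is at most $2\Cov(f,X_z)$, since $\E[f\mid X_A]$ and $\E[X_z\mid X_A]$ are increasing. Summing over $t$ gives the claim.
\end{proof}

\section{Uniqueness and exponential decay for positive definite weights}\label{sec:uni}

\subsection{Uniqueness}

Let $\Lambda$ be a box and $M=\sum_{x\in\Lambda}\sigma_x$.

\begin{proposition}\label{prop:gauss}
Fix $d$, $S$ and a finite family of admissible weights. There is $\rho_*>0$ with the following property. Assign to each edge $e$ inside $\Lambda$ a weight $w_e$ from the family, let $\rho\ge-\rho_*$, and let $\nu$ be the probability measure on $\{-S,\dots,S\}^\Lambda$ proportional to $\prod_{e=ij}w_e(\sigma_i-\sigma_j)\prod_xe^{-\rho\sigma_x^2}$. Then
\[
\nu(e^{hM})\le e^{h^2|\Lambda|/4\rho_*}\qquad\text{for all }h>0.
\]
\end{proposition}

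\begin{proof}
Let $\zeta$ be the corresponding measure on $\Z^\Lambda$, with $\rho$ replaced by $\rho_*\in(0,1]$. If the neighbors of $x$ have spins in $[-S,S]$, then $|\sigma_x|=S+1$ with conditional $\zeta$-probability at least some $c>0$, which does not depend on $\rho_*$, $\Lambda$ or the assignment. Choose $\rho_*$ with $(1-c)e^{2\rho_*S^2}\le1$.

Let $\eta\le\eta'$ be values of $\varphi$ off $x$, with $\eta\le S$, and let $t<S$. Then
\[
\zeta(\varphi_x\le t\mid\eta')\le\zeta(\varphi_x\le t\mid\eta)\le(1-c)\,\zeta(\varphi_x\le t\mid\eta,\varphi_x\le S)\le\nu(\varphi_x\le t\mid\eta).
\]
The first step uses Proposition~\ref{prop:super}. In the last, lowering the mass from $\rho_*$ to $-\rho_*$ costs a factor of at most $e^{2\rho_*S^2}$, and raising it to $\rho$ increases the probability. By Holley's single-site criterion, $\varphi$ is stochastically larger under $\zeta$ than under $\nu$. (Apply the criterion with $\zeta$ restricted to $[-S',S']^\Lambda$ and let $S'\to\infty$.)

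By Griffiths' inequalities, the conditional expectation of $e^{hM}=\prod_x(\cosh h\varphi_x+\kappa_x\sinh h\varphi_x)$ given $\varphi$ is increasing in $\varphi$. Hence $\nu(e^{hM})\le\zeta(e^{hM})$.

The product $\prod_ew_e(\sigma_i-\sigma_j)$ is positive definite on $\Z^\Lambda$, so it equals $\int e^{i\theta\cdot\sigma}\,m(d\theta)$ for a positive measure $m$. Thus
\[
\zeta(e^{hM})=\frac{\int\prod_x\vartheta(h+i\theta_x)\,m(d\theta)}{\int\prod_x\vartheta(i\theta_x)\,m(d\theta)},\qquad
\vartheta(z):=\sum_{n\in\Z}e^{-\rho_*n^2+zn}=\sqrt{\frac\pi{\rho_*}}\sum_{j\in\Z}e^{(z+2\pi ij)^2/4\rho_*},
\]
by Poisson summation. The last expression gives $|\vartheta(h+i\theta)|\le e^{h^2/4\rho_*}\vartheta(i\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Each $e^{-an^2/2}$ with $a\ge0$ is admissible. By Carath\'eodory's theorem, a mixture of these agrees on $\{0,\dots,2S\}$ with a finite positive combination of them. So mixtures of Gaussians satisfy the assumption.

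Expand the sum on every edge. The measure in $\Lambda=B_N$ with free boundary conditions is then a convex combination of measures $\nu$ as in Proposition~\ref{prop:gauss}, and obeys the same bound. Imposing the boundary value $S$ multiplies the density by at most $e^{CN^{d-1}}$. By monotonicity and Jensen's inequality,
\[
h|\Lambda|\,\mu^+(\sigma_0)\le\ln\mu^+_\Lambda(e^{hM})\le CN^{d-1}+h^2|\Lambda|/4\rho_* .
\]
Letting $N\to\infty$ and then $h\downarrow0$ gives $\mu^+(\sigma_0)=0$.
\end{proof}

\subsection{Exponential decay of correlations}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Uniqueness is a case of Theorem~\ref{thm:mix}. We may assume $w(2S)<w(0)$, as otherwise the spins are independent. Conditioning on the maximal configuration outside a smaller box, (M) shows that $\pi_\Lambda$ decreases as the box grows.

Let $\rho$ range over a compact interval in $(-\rho_*,\infty)$; all constants below are uniform on it. Put $\theta_0=1$, and for $N\ge1$,
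\[
\pi=\pi_{B_{2N}},\qquad f=\mathbf 1_{0\leftrightarrow\partial B_N},\qquad\theta_N(\rho)=\pi(f).
\]
By \eqref{eq:ES} and uniqueness, $\theta_N\le\mu^+_{B_{N-1}}(\sigma_0)\to0$.

Let $e=ij$ be an edge of $B_N$, $A=\{i,j,e\}$ and $G=\{\varphi_i=\varphi_j=0\}$. Then $\pi(G)\ge c$. On $G$ the edge is closed, so $X_A$ is minimal, and (M) gives $\pi(f\mid X_A)-\pi(f\mid G)\ge0$. The covariance of this non-negative variable with $\omega_e$ is at most its mean. Hence
\begin{equation}\label{eq:edge}
\Cov(f,\omega_e)\le\pi(f)-\pi(f\mid G)=\frac{\Cov(f,\mathbf 1_{G^c})}{\pi(G)}\le C\Cov(f,\varphi_i^2+\varphi_j^2),
\end{equation}
where the last step uses that $\varphi_i^2+\varphi_j^2-\mathbf 1_{G^c}$ is increasing. Likewise, $\Cov(f,\varphi_i)\le\Cov(f,\varphi_i^2)$.

For $1\le r\le N$, determine $f$ by exploring the clusters of $\partial B_r$ inside $B_N$, querying the endpoints of an edge before the edge. A coordinate is queried only if a vertex of $B_N$ within distance one of it is connected to $\partial B_r$. For $x\in B_N$, monotonicity in the box gives
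\[
\sum_{r=1}^N\pi(x\leftrightarrow\partial B_r)\le4\sum_{0\le k\le N/2}\pi(x\leftrightarrow x+\partial B_k)\le4\sum_{k<N}\theta_k .
\]
Average Lemma~\ref{lem:osss} over $r$. With \eqref{eq:edge} and $1-\theta_N\ge\pi(\varphi_0=0)\ge c$, we obtain
\[
-\theta_N'(\rho)=\sum_{x\in B_{2N}}\Cov(f,\varphi_x^2)\ge\frac{cN\theta_N}{\sum_{k<N}\theta_k}.
\]

By \cite[Lemma 3.1]{DRT}, if uniformly bounded non-negative functions $f_N$ on $[0,T]$ satisfy $f_N'\ge Nf_N/\sum_{k<N}f_k$ and tend to zero pointwise, then $f_N(t)$ decays exponentially for each $t<T$. Apply this to $\theta_N/c$, with $\rho$ running backwards. It follows that $\theta_N(\rho)$ decays exponentially for every $\rho>-\rho_*$, and by \eqref{eq:ES} so does $\mu^+_{B_N}(\sigma_0)$.

Finally, let $f,g$ be local functions whose supports are at $\ell^\infty$-distance greater than $N$. Take any two boundary conditions outside $\supp f+B_N$. Under a monotone coupling with the two extreme ones, the configurations differ on $\supp f$ with probability at most $2|\supp f|\,\mu^+_{B_N}(\sigma_0)$. This proves the covariance bound.
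\end{proof}

\section{From mean-field theory to high dimensions}\label{sec:mf}

From now on $\rho=0$. For a probability vector $f$ on $\{-S,\dots,S\}$ and $b>0$, put
\[
(Wf)(x)=\sum_yW(x-y)f(y),\qquad\Phi(f)=H(f)-\tfrac b2\langle f,Wf\rangle .
\]
Let $\Phi_*$ be the maximum of $\Phi$, and let $\mathcal M$ be the compact set of maximizers. Each $f\in\mathcal M$ satisfies $f=Tf$, where $Tf$ is the probability vector proportional to $e^{-bWf}$.

\begin{proposition}\label{prop:mf}
Assume that $W(1)>0$ and that no $f\in\mathcal M$ is even. Then $|\mathcal G(d,\frac b{2d},0)|\ge2$ for all large $d$.
\end{proposition}

We first show that the two sublattices behave alike.

\begin{lemma}\label{lem:bip}
If $W(1)>0$, then $H(f)+H(g)-b\langle f,Wg\rangle\le2\Phi_*$, with equality only if $f=g\in\mathcal M$.
\end{lemma}

\begin{proof}
Let $F,G$ be the distribution functions of $f,g$ and let $\Delta=F-G$. Let $f_1,f_2$ have distribution functions $F\wedge G$ and $F\vee G$. The numbers $f_1(x),f_2(x)$ lie between $f(x)$ and $g(x)$ and have the same sum as these. So $H(f_1)+H(f_2)\ge H(f)+H(g)$. Summation by parts gives
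\[
2\langle f,Wg\rangle-\langle f_1,Wf_1\rangle-\langle f_2,Wf_2\rangle=\sum_{x,y}W^{(2)}(x-y)\bigl(\Delta(x)\Delta(y)\bigr)_+\ge2W(1)\sum_x\Delta(x)^2 .
\]
The expression in the lemma is thus at most $\Phi(f_1)+\Phi(f_2)$, strictly so unless $f=g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mf}]
Let $\beta=b/2d$ and $J(a,a')=\frac12(W(a+a')-W(a-a'))$, which is positive for $a,a'\ge1$. Given $\varphi$, the configuration $\omega$ dominates independent percolation with parameters $r_{ij}=\tanh\beta J(\varphi_i,\varphi_j)$. By \eqref{eq:noperc}, it suffices to show that this percolation has an infinite cluster with positive probability when $\sigma$ has law $\mu^+$.

A \emph{block} is a cube of side $L=2\lceil\ln d\rceil$. All asymptotics are as $d\to\infty$, and ``w.h.p.''\ means with probability $1-o(1)$, uniformly in the spins outside the blocks considered. Since $2d\beta=b$, the sites with $\sigma_x\ne0$ conditionally dominate independent site percolation with some parameter $c_0>0$ not depending on $d$.

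\medskip\noindent\emph{Step 1: Local statistics.}
Let $f_x$ be the empirical law of the spins adjacent to $x$. We claim that for a block $Q$, w.h.p.,
\begin{equation}\label{eq:local}
\sum_{x\in Q}\dist(f_x,\mathcal M)=o(|Q|),\qquad\sum_{x,y\in Q,\ x\sim y}|f_x-f_y|^2=o(d|Q|).
\end{equation}

First give $Q$ periodic boundary conditions. Testing with a product measure shows that the partition function satisfies $Z\ge e^{\Phi_*|Q|}$. Let $\mathcal C$ be a closed set disjoint from $\mathcal M$, and let $\mathcal N$ count the odd sites with $f_x\in\mathcal C$. Put
\[
Y(f)=\sum_ae^{-b(Wf)(a)}=\exp\max_g\bigl(H(g)-b\langle f,Wg\rangle\bigr).
\]
We use Finner's inequality~\cite{Fin}, in the spirit of \cite{GT}: if each variable occurs in exactly $m$ of the functions $F_i\ge0$, then $\sum\prod_iF_i\le\prod_i(\sum F_i^m)^{1/m}$, where each inner sum is over the variables of $F_i$. Sum out the odd spins, apply this with $m=2d$, and group the terms by empirical law. For $\lambda>0$ this yields
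\[
Z\,\E e^{\lambda\mathcal N}\le\exp\Bigl(\tfrac12|Q|\max_f\bigl[H(f)+\ln Y(f)+\lambda\mathbf 1_{\mathcal C}(f)\bigr]+o(|Q|)\Bigr).
\]
By Lemma~\ref{lem:bip}, the maximum equals $2\Phi_*$ for small $\lambda$. So for fixed $t>0$, the event $\mathcal N\ge t|Q|$ has probability at most $e^{-(\lambda t-o(1))|Q|}$. The same holds for even sites. Passing to an arbitrary boundary condition multiplies probabilities by $e^{O(|Q|/L)}$, and changes $f_x$ by $O(1/L)$ on average over $x$. This proves the first claim.

Given all spins of the parity of $x$, its neighbors $y\in Q$ are independent with laws $Tf_y$. Also $|Tf_y-f_y|\le C\dist(f_y,\mathcal M)$. Thus $\E\sum_{x\in Q}|f_x-\frac1{2d}\sum_{y\sim x}f_y|=o(|Q|)$. Taking inner products with $f_x$ and summing by parts gives the second claim.

\medskip\noindent\emph{Step 2: Clusters of large constant size.}
For $f\in\mathcal M$ and $1\le a,a'\le S$, put
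\[
M_f(a,a')=bJ(a,a')\bigl(f(a')+f(-a')\bigr),\qquad u(a)=\frac{f(a)-f(-a)}{f(a)+f(-a)}.
\]
The equation $f=Tf$ gives $M_fu=\operatorname{artanh}u$, so $M_f|u|\ge\operatorname{artanh}|u|$. Since $u\ne0$, the positive matrix $M_f$ has spectral radius greater than one. By compactness there is $\alpha>0$ such that the multitype Poisson branching processes with mean matrices $(1-2\alpha)M_f$, $f\in\mathcal M$, have survival probabilities bounded away from zero.

Given $\sigma$, our percolation dominates the union of independent percolations $\omega_1,\omega_2,\omega_3$ with parameters $(1-2\alpha)r$, $\alpha r$ and $\alpha r$. In each of them, an edge between nonzero spins is open with probability at least $c_1/d$.

Fix $n\ge2$, and let $\mathcal L$ be the union of the $\omega_1$-clusters in $Q$ with at least $n$ sites. Fix $\sigma$ satisfying \eqref{eq:local}. Choose an edge of $Q$ uniformly and explore the clusters of its endpoints, stopping each at $n$ sites. All edge probabilities are $O(1/d)$. A first moment bound over paths of bounded length therefore shows that, with probability $1-o(1)$:
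\begin{itemize}
\item each visited site has $o(d)$ neighbors outside $Q$;
\item there is one $f\in\mathcal M$ with $f_x=f+o(1)$ for all visited $x$;
\item no newly examined open edge leads to a site already visited.
\end{itemize}
By Poisson approximation, the explorations are within $o(1)$ in total variation of two independent branching processes as above. W.h.p.\ a positive fraction of the edges have nonzero spins at both ends. Given $\sigma$, explorations started more than $2n+2$ apart are independent. So by Chebyshev's inequality, w.h.p.\ $\mathcal L$ spans at least $\theta d|Q|$ lattice edges, where $\theta>0$ \emph{does not depend on $n$}.

\medskip\noindent\emph{Step 3: Clusters of exponential size.}
Choose $n$ with $2^{1/n}<e^{c_1\theta/4}$. There are at most $2^{|Q|/n}$ ways to split the clusters in $\mathcal L$ into two groups. So w.h.p., whenever at least $\theta d|Q|/4$ lattice edges run between the groups, one of them is open in $\omega_2$.

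Divide $\mathcal L$ into \emph{classes} according to connectivity by $\omega_1\cup\omega_2$ inside $Q$. At most $\theta d|Q|/2$ lattice edges join different classes, since some splitting of the classes cuts half of these edges.

By the edge-isoperimetric inequality, a subset $A$ of a hypercube spans at most $\frac12|A|\log_2|A|$ edges. The edges of $\Z^d$ are covered by two families of disjoint unit cubes, so $A\subset\Z^d$ spans at most $|A|\log_2|A|$ edges. Call a class \emph{big} if it has more than $2^{\theta d/4}$ sites. The other classes contain at most $\theta d|Q|/4$ edges in total. Hence the big classes contain at least $\theta d|Q|/4$ edges, and at least $\theta|Q|/4$ sites.

\medskip\noindent\emph{Step 4: Merging.}
Let $P$ be a block or the union of two adjacent blocks. We claim that w.h.p.\ any two disjoint unions $A,A'\subset P$ of big classes, each with at least $\theta|Q|/12$ sites, are joined by $\omega_3$ inside $P$.

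Let $\ell=\lceil d^{2/3}\rceil$. Call $x\in P$ \emph{well connected} if it is joined to each $y\in P$ with $|x-y|_1\le\ell$ by a path in $P$ of length at most $3\ell$ whose interior spins are nonzero. To construct such a path in site percolation with parameter $c_0$, start from $(x',y')=(x,y)$. While $x'\neq y'$, let $v$ be a unit step from $x'$ towards $y'$. Look for a unit vector $e$, along an unused coordinate in which $x$ and $y$ agree, such that $x'+e$, $x'+e+v$ and $y'+e$ are occupied sites of $P$. Then replace $(x',y')$ by $(x'+e+v,y'+e)$. Each stage offers at least $d-2\ell$ disjoint triples of unexamined sites, so the construction fails with probability at most $\ell(1-c_0^3)^{d-2\ell}$. There are only $e^{o(d)}$ choices of $y$. Hence w.h.p.\ all but $o(|P|)$ sites are well connected.

Changing one coordinate of $x\in P$ changes its graph distance to $A'$ by at most $2L$. Since $L\sqrt d=o(\ell)$, the bounded differences inequality shows that all but $o(|P|)$ sites are within distance $\ell$ of $A'$; a similar step appears in \cite{Kee}. So we can choose $|P|e^{-o(d)}$ well connected sites of $A$ that are within distance $\ell$ of $A'$ and more than $6\ell$ from each other. They give disjoint paths from $A$ to $A'$, each open in $\omega_3$ with probability at least $(c_1/d)^{3\ell}=e^{-o(d)}$. All of them fail with probability at most $\exp(-|P|e^{-o(d)})$. There are at most $3^{|P|2^{-\theta d/4}}$ pairs $(A,A')$, and the claim follows.

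\medskip\noindent\emph{Step 5: Renormalization.}
A \emph{giant} of $Q$ is a cluster of $\omega_1\cup\omega_2\cup\omega_3$ inside $Q$ containing at least $\theta|Q|/12$ sites of big classes. W.h.p.\ a giant exists, since otherwise the clusters could be split into two groups contradicting Step 4. Call a pair of adjacent blocks \emph{good} if both have giants and all their giants are connected inside their union. By Step 4, a pair is good with probability $1-o(1)$, conditionally on all spins and percolation variables outside it. Thus any $m$ disjoint pairs are all bad with probability at most $o(1)^m$. A Peierls argument on a two-dimensional grid of blocks now gives an infinite cluster with positive probability.
\end{proof}

\section{Examples for non-uniqueness}\label{sec:ex}

By Proposition~\ref{prop:mf}, Theorems~\ref{thm:p} and~\ref{thm:sg} follow once we find $S$ and $b$ for which no even $f$ maximizes $\Phi$. The first three subsections treat $W(n)=|n|^p$ and together cover all $p>2$. We write $\lambda=2^p$ and $\eps=p-2$ there.

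For $2<p<4$, scaling shows that
\begin{equation}\label{eq:levy}
\int_0^\infty\bigl(\cos tz-1+\tfrac12t^2z^2\bigr)\,t^{-1-p}\,dt=c_p|z|^p,\qquad c_p>0 .
\end{equation}
Consequently $\langle g,Wg\rangle\ge0$ for every finitely supported $g$ with $\sum g(x)=\sum xg(x)=0$.

\subsection{Exponents $p\ge\log_25$}

Let $S=1$ and $b=1+2/\lambda$. An even maximizer $f$ with $f(\pm1)=v/2$ would satisfy $f=Tf$, that is,
\[
\frac v{2(1-v)}=e^{-b(1+(\lambda/2-2)v)} .
\]
The left side increases in $v$ and the right side decreases. At $v=2/(b\lambda)$ they equal $1/\lambda$ and $e^{-2+2/\lambda}$. Since $\ln\lambda+2/\lambda>2$ for $\lambda\ge5$, it follows that $v>2/(b\lambda)$.

Along the family $f(\pm1)=(v\pm m)/2$, the second derivative of $\Phi$ at $m=0$ is $b\lambda/2-1/v>0$. So $f$ is not a maximizer.

\subsection{Exponents $\frac{33}{16}\le p\le\log_25$}

Let $S=3$, $b=3/(\lambda-1)$ and $K=b(\lambda-4)\in[\frac16,\frac34]$. Then
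\[
bW(n)=n^2+K\bigl(R(n)-n^2/3\bigr),\qquad R(n)=\frac{|n|^p-n^2}{\lambda-4}.
\]
Here $R(0)=R(1)=0$ and $R(2)=1$. For $n\ge3$, $R(n)$ increases with $p$, by convexity of $x\mapsto x^{\log_2n}$. Its values as $p\downarrow2$ and at $\lambda=5$ give
\[
3.56\le R(3)\le3.82,\qquad8\le R(4)\le9,\qquad0\le R(5)\le17,\qquad0\le R(6)\le29 .
\]

Let $\gamma(x)=e^{-x^2}/Z$ on $\{-3,\dots,3\}$ and $\gamma'(x)=e^{-(x-1/2)^2}/Z'$ on $\{-2,\dots,3\}$ be probability vectors, with variances $v$ and $v'$. To seven decimals,
\begin{align*}
(\gamma(0),\dots,\gamma(3))&=(0.5641313,\ 0.2075323,\ 0.0103324,\ 0.0000696),\\
(\gamma'(1),\gamma'(2),\gamma'(3))&=(0.4394391,\ 0.0594716,\ 0.0010893).
\end{align*}
Put $\Delta(n)=\sum_x(\gamma(x)\gamma(x+n)-\gamma'(x)\gamma'(x+n))$. Evaluating these finite sums gives
\begin{gather*}
\ln(Z/Z')\le2.13\cdot10^{-4},\qquad v'-v\ge1.98\cdot10^{-3},\\
\Delta(2)\ge1.53\cdot10^{-3},\quad\Delta(3)\ge-1.271\cdot10^{-4},\quad\Delta(4)\ge6\cdot10^{-6},\quad\Delta(5),\Delta(6)\ge0 .
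\end{gather*}
Therefore
\[
\Phi(\gamma')-\Phi(\gamma)=\ln\frac{Z'}Z+K\Bigl(\sum_{n=2}^6\Delta(n)R(n)+\frac{v'-v}3\Bigr)\ge10^{-3}(1.75K-0.213).
\]

Now let $f$ be even, and put $u(x)=(R\gamma)(x)-x^2/3+0.023$. By \eqref{eq:levy}, $\langle f-\gamma,R(f-\gamma)\rangle\ge0$. With the Gibbs variational principle and $\ln x\le x-1$, this gives
\[
\Phi(f)-\Phi(\gamma)\le-D(f\|\gamma)-K\langle f-\gamma,u\rangle\le\langle\gamma,e^{-Ku}-1+Ku\rangle .
\]
The bounds on $R$ show that $u(0),u(\pm1),u(\pm2),u(\pm3)$ lie in $[0,0.0443]$, $[-0.0655,0]$, $[0,0.141]$ and $[0,1.44]$ respectively. Hence $\langle\gamma,u^2\rangle\le0.0036$. Since $e^{-x}-1+x\le0.51x^2$ for $x\ge-0.05$, we get
\[
\Phi(\gamma')-\Phi(f)\ge10^{-3}\bigl(1.75K-1.84K^2-0.213\bigr).
\]
The right side is concave in $K$ and positive at $K=\frac16$ and $K=\frac34$. So $f$ is not a maximizer.

\subsection{Exponents $2<p\le\frac{33}{16}$}\label{sec:near}

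We compare laws on $\Z$ that are symmetric about $m=0$ with laws symmetric about $m=\frac12$. Set
\[
k=\tfrac32+2\sqrt{\ln(1/\eps)}\ge4.83,\qquad\delta=e^{-k^2/2}\le8.6\cdot10^{-6}.
\]
Then
\begin{equation}\label{eq:scales}
\delta/\eps^2=e^{9/8-3k/2}\le0.0022,\qquad\eps^3/\delta=e^{27/8-(k-9/2)^2/4}\le29.3 .
\end{equation}
In the variable $z=2\pi(x-m)/k$, our laws are even laws $f$ on the lattices $\mathbb L_m=\frac{2\pi}k(\Z+m)$. We write $f(\cdot)$ for the expectation and $\hat f(t)=f(\cos tz)$.

\subsubsection*{Completing the square}

Let $\bar t=\dist(t,k\Z)$, and define $a$ and $b$ by
\[
\frac1a=\int_0^\infty\bigl(t^2-\bar t^2e^{-\bar t^2}\bigr)t^{-1-p}\,dt,\qquad b=ac_p(2\pi/k)^p .
\]
With $t$ in place of $\bar t$, the integral equals $\Gamma(1-\eps/2)/\eps\in[\eps^{-1}+0.28,\eps^{-1}+0.31]$. The replacement changes it by at most $e^{-1}\int_2^\infty t^{-3}dt<0.05$. Hence
\begin{equation}\label{eq:a}
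0.977\,\eps\le a\le\eps .
\end{equation}
Let $\nu$ be the image of the measure $at^{-1-p}dt$ under $t\mapsto\bar t$. It is supported on $[0,k/2]$. Put $\psi=\psi(t)=e^{-t^2/2}$ and
\[
\phi_t(z)=\cos tz-\psi\bigl(1-\tfrac12t^2(z^2-1)\bigr),\qquad U(z)=\int\psi(t)\phi_t(z)\,\nu(dt).
\]
The function $U$ is even and entire, and grows at most polynomially in horizontal strips.

Let $f$ be an even law on $\mathbb L_m$ with finite fourth moment and variance $v$. Differences of points of $\mathbb L_m$ lie in $\mathbb L_0$. So by \eqref{eq:levy}, the energy term of $\Phi(f)$ is
\[
\frac a2\int_0^\infty\bigl(\hat f(\bar t)^2-1+t^2v\bigr)t^{-1-p}\,dt.
\]
Insert the identity $\hat f^2=(\hat f-\psi)^2+2\psi f(\phi_t)+\psi^2(1-t^2(v-1))$ at $\bar t$, and use the definition of $a$. This gives
\begin{equation}\label{eq:square}
\Phi(f)=\text{const}+H(f)-f\bigl(\tfrac12z^2+U\bigr)-\frac12\int(\hat f-\psi)^2\,d\nu,
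\end{equation}
with a constant independent of $f$ and $m$.

Define
\[
\langle F\rangle_m=\frac{\sqrt{2\pi}}k\sum_{z\in\mathbb L_m}F(z)e^{-z^2/2},\qquad Z_m=\langle e^{-U}\rangle_m ,
\]
and let $g$ be the law on $\mathbb L_{1/2}$ proportional to $e^{-z^2/2-U}$. By \eqref{eq:square} and the Gibbs variational principle, every even $f$ on $\mathbb L_0$ satisfies
\begin{equation}\label{eq:goal}
\Phi(g)-\Phi(f)\ge\ln\frac{Z_{1/2}}{Z_0}-\frac12\int(\hat g-\psi)^2\,d\nu .
\end{equation}
We shall prove that the right side is positive. For $S$ large, $g$ conditioned on $x\in\{-S,\dots,S\}$ then beats every even law, as required.

\subsubsection*{Estimates on $U$}

Let $X$ be a standard Gaussian variable. Put $\|F\|_y^2=\E|F(X+iy)|^2$ and $\tau(x)=\cosh x-1-x^2/2$. We use the bound $\max_te^{-t^2/2}\cosh(3t/2)\le1.56$. Since $\bar t\le t$, we also have, for $0<\alpha\le13/8$,
\begin{equation}\label{eq:min}
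\int\min(1,\alpha t^2)^2\,d\nu\le\frac{4a\alpha^{1+\eps/2}}{4-\eps^2}\le1.02\,\alpha\eps .
\end{equation}

\begin{lemma}\label{lem:U}
\textup{(a)} $\|U\|_{3/2}\le1.06\,\eps$ and $\|U\|_0\le1.06\,\eps/\sqrt{33}$.

\textup{(b)} $\operatorname{Re}U\ge-0.324$ on the strip $|\operatorname{Im}z|\le\frac32$, and $U\ge-0.064$ on $\R$.
\end{lemma}

\begin{proof}
(a) In terms of Hermite polynomials, $\phi_t=\psi\sum_{n\ge2}(-t^2)^nH_{2n}/(2n)!$. Using $H_n(x+iy)=\sum_j\binom nj(iy)^{n-j}H_j(x)$ and orthogonality, we find
\[
\|\phi_t\|_y=\psi\,N_y(t),\qquad N_y(t)^2=\sum_{j\ge0}\frac{t^{2j}}{j!}\,\tau^{(j)}(ty)^2 .
\]
Take $y=\frac32$. Each $t^{j-4}\tau^{(j)}(ty)$ is a power series in $t^2$ with non-negative coefficients, so $N_y(t)/t^4$ is convex in $t^2$. It is less than $1.19$ at $t=0$ and less than $2.29$ at $t=\frac32$. Hence $N_y(t)\le t^4(1.19+0.49t^2)$ on $[0,\frac32]$. For all $t$ we have $\psi^2N_y(t)\le\psi\cosh ty\le1.56$. Minkowski's inequality gives
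\[
\frac{\|U\|_{3/2}}a\le\int_0^{3/2}(1.19+0.49t^2)e^{-t^2}t^{1-\eps}\,dt+1.56\int_{3/2}^\infty\frac{dt}{t^3}\le0.6934+0.0192+0.3467<1.06 .
\]
Here $0.6934$ bounds the first integral at $\eps=0$, and $1.19\int_0^1(t^{1-\eps}-t)\,dt\le0.0192$ bounds its increase.

Next, expand $\tau^{(j)}(ty)^2$ and keep only the diagonal terms. This gives
\[
N_y(t)^2\ge\sum_{n\ge2}\frac{t^{4n}}{(2n)!}\sum_{l}\binom{2n}l\frac{y^{2l}}{l!}\ge33\,N_0(t)^2 ,
\]
and the second bound follows from the same integral estimate.

(b) For $u\in\R$ and $s\in[0,1]$,
\[
\cos u-1+su^2/2\ge-2(1-s)^2 .
\]
For $u^2\ge8$ this follows from $\cos u\ge-1$. For $u^2\le8$ it follows from $\cos u-1+u^2/2\ge u^4/32$ by completing a square.

Let $C=\cosh ty$ and $s=\psi/C$. Since $\psi(1+t^2(1+y^2)/2)\le C$, we get
\[
\operatorname{Re}\phi_t(x+iy)\ge C\bigl(\cos tx-1+st^2x^2/2\bigr)\ge-2C(1-s)^2 .
\]
Also $1-s\le\min(1,t^2(1+y^2)/2)$. By \eqref{eq:min}, $\operatorname{Re}U(x+iy)\ge-1.02\,\eps(1+y^2)\max_t(\psi C)$. This gives both bounds, as $\eps\le1/16$.
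\end{proof}

\subsubsection*{Comparing the two lattices}

Let $F$ be even and entire, with at most polynomial growth in $|\operatorname{Im}z|\le\frac32$. Poisson summation gives
\begin{equation}\label{eq:poisson}
\langle F\rangle_m=\E F(X)+2\sum_{j\ge1}\cos(2\pi jm)\,\E[F(X)\cos jkX].
\end{equation}
Moving the contour to $\operatorname{Im}z=\frac32$ bounds the $j$th coefficient by $e^{9/8-3jk/2}\,\E|F(X+\frac32i)|$. Hence
\begin{equation}\label{eq:contour}
\sum_{j\ge1}\bigl|\E[F(X)\cos jkX]\bigr|\le1.001\,\delta\eps^{-2}\,\E|F(X+\tfrac32i)| .
\end{equation}
A Gaussian integral gives
\[
\E[U(X)\cos\xi X]=e^{-\xi^2/2}\int\psi^2\tau(t\xi)\,d\nu\ge0 ,
\]
and in particular $\E U(X)=0$. From Lemma~\ref{lem:U} and \eqref{eq:scales}, \eqref{eq:poisson}, \eqref{eq:contour} we get $|\langle U\rangle_m|\le0.005\,\eps$ and $\langle U^2\rangle_m\le0.04\,\eps^2$. Consequently,
\begin{equation}\label{eq:Z}
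|Z_m-1|\le0.001,\qquad\langle(e^{-U}-1)^2\rangle_m\le0.044\,\eps^2 .
\end{equation}
The two terms of \eqref{eq:goal} will be controlled by
\[
I=\int\psi^2\tau(tk)\,d\nu,\qquad I'=\delta\int\psi^2(\cosh tk-1)^2\,d\nu .
\]
Appendix~\ref{app} shows that
\begin{equation}\label{eq:I}
I-1.01\,I'\ge1.82 .
\end{equation}

\emph{The first term.} Write $e^{-U}=1-U+V$. By Lemma~\ref{lem:U}(b) and Taylor's formula with integral remainder, $|V|\le0.56|U|^2$ on the strip. Only odd $j$ contribute to $Z_{1/2}-Z_0$ in \eqref{eq:poisson}, and all coefficients of $U$ are non-negative. Applying \eqref{eq:contour} to $V$,
\begin{equation}\label{eq:gain}
Z_{1/2}-Z_0\ge4\delta\bigl(I-1.001-1.001\cdot0.56\cdot1.06^2\bigr)\ge4\delta(I-1.64).
\end{equation}

\emph{The second term.} Let $0<t\le k/2$, $F_t=\cos tz-\psi$ and $c_j=\cosh jtk-1$. Then
\[
Z_{1/2}(\hat g-\psi)=\langle F_t\rangle_{1/2}+\langle F_t(e^{-U}-1)\rangle_{1/2}.
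\]
By \eqref{eq:poisson},
\begin{align*}
\langle F_t\rangle_{1/2}&=2\psi\sum_{j\ge1}(-1)^j\delta^{j^2}c_j,\\
\langle F_t^2\rangle_{1/2}&=\tfrac12(1-\psi^2)^2\bigl(2-\langle1\rangle_{1/2}\bigr)+2\psi^4\sum_{j\ge1}(-1)^j\delta^{j^2}\bigl(c_j+1-e^{t^2}\bigr)^2 .
\end{align*}
For $t\le k/2$ we have $c_{j+1}\le4e^{tk}c_j\le4c_j/\delta$ and $e^{t^2}-1\le\frac{2t}k(e^{tk/2}-1)\le c_1/2$. So both alternating series have terms of decreasing size, and
\[
|\langle F_t\rangle_{1/2}|\le2\psi\delta c_1,\qquad\langle F_t^2\rangle_{1/2}\le0.501\min(1,t^2)^2 .
\]
By \eqref{eq:min}, $\int\langle F_t^2\rangle_{1/2}\,d\nu\le0.52\,\eps$. Now use $\frac12(x+y)^2\le x^2+y^2$, the Cauchy--Schwarz inequality, \eqref{eq:Z} and \eqref{eq:scales}:
\begin{equation}\label{eq:loss}
\frac12\int(\hat g-\psi)^2\,d\nu\le\frac{4\delta I'+0.52\cdot0.044\,\eps^3}{Z_{1/2}^2}\le\frac{4\delta(I'+0.17)}{Z_{1/2}^2}.
\end{equation}

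Since $\ln(Z_{1/2}/Z_0)\ge(Z_{1/2}-Z_0)/Z_{1/2}$, the bounds \eqref{eq:gain} and \eqref{eq:loss} show that the right side of \eqref{eq:goal} is at least
\[
\frac{4\delta}{Z_{1/2}}\bigl(I-1.64-1.01(I'+0.17)\bigr).
\]
This is positive by \eqref{eq:I}, which completes the proof of Theorem~\ref{thm:p}.\qed

\subsection{A super-Gaussian interaction}

\begin{proof}[Proof of Theorem~\ref{thm:sg}]
Let $R(n)=(3|n|-2)_+$. Then $W^{(2)}(n)=2+2\eps\mathbf 1_{|n|\le1}$, so $W$ is strictly convex and super-Gaussian. Define $s$ by $\eta:=e^{-\pi^2s^2}=\eps^{5/4}$, and take $b=1/(2s^2)$ and $S=\lceil10s^2\rceil$. The notation $\tilde O$ ignores powers of $s$ as $\eps\to0$.

For $m\in\{0,\frac12\}$, let $\gamma_m(x)=e^{-(x-m)^2/2s^2}/Z_m$ be a probability vector on the integers with $|x-m|\le S$. Put $V=b\eps R$, which is $\tilde O(\eps)$ on $[-2S,2S]$. If $f$ is symmetric about $m$, then
\[
\Phi(f)=\ln Z_m+\tfrac12\langle\gamma_m,V\gamma_m\rangle-D(f\|\gamma_m)-\langle f,V\gamma_m\rangle-\tfrac12\langle f-\gamma_m,V(f-\gamma_m)\rangle .
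\]
With or without the last term, a maximizer among such $f$ has density $1+\tilde O(\eps)$ with respect to $\gamma_m$. Dropping that term therefore changes the maximum $\Phi_m$ by $\tilde O(\eps^3)$. The Gibbs variational principle and a Taylor expansion give
\[
\Phi_m=\ln Z_m-\tfrac12b\eps\,T_1(m)+\tfrac12b^2\eps^2\bigl(T_2(m)-T_1(m)^2\bigr)+\tilde O(\eps^3).
\]
Here $T_r(m)=\E\prod_{i=1}^rR(X_i-X_0)$, for independent $X_i$ with law $\gamma_m$. Removing the restriction $|x-m|\le S$ changes these quantities by $O(\eps^3)$.

Fix the differences $n_i=X_i-X_0$, $0\le i\le r$, and let $\bar n$ be their mean. By Poisson summation, the sum over $X_0$ depends on $m$ only through the factor
\[
\sum_{j\in\Z}\eta^{2j^2/(r+1)}\cos2\pi j(m-\bar n).
\]
Taking $r=0,1,2$ gives $\ln(Z_0/Z_{1/2})=O(\eta^2)$, $T_2(0)-T_2(\frac12)=\tilde O(\eta^{2/3})$ and
\[
T_1(0)-T_1(\tfrac12)=\frac{2\eta}{s\sqrt\pi}\sum_n(-1)^nR(n)e^{-n^2/4s^2}+\tilde O(\eta^2).
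\]
For $F(n)=R(n)e^{-n^2/4s^2}$, summation by parts gives $\sum(-1)^nF(n)=\frac1{16}\sum(-1)^nF^{(4)}(n)$, where $F^{(4)}=(F^{(2)})^{(2)}$. The terms with $|n|\ge3$ contribute $O(s^{-2})$. So the sum converges to
\[
\tfrac1{16}\sum_n(-1)^nR^{(4)}(n)=-\tfrac14\sum_n(-1)^nR^{(2)}(n)=\tfrac12 .
\]
Hence $\Phi_{1/2}-\Phi_0\ge cs^{-3}\eps^{9/4}-\tilde O(\eps^{5/2})>0$ for small $\eps$, and no maximizer of $\Phi$ is even.
\end{proof}

\appendix
\section{A computation for exponents close to two}\label{app}

We prove \eqref{eq:I}, in the notation of Section~\ref{sec:near}. Put $h=k/2\ge2.415$, so that $\eps=e^{-(h-3/4)^2}$ and $h^{-\eps}\ge0.946$. For $t\in[0,h]$, write $u=h-t$, $r=u/h$ and $x=tk$.

Since $x^4\le24\tau(x)$, we have $(\cosh x-1)^2\le\tau(x)(\frac12e^x+x^2+6)$. Also $\delta e^x=e^{-2hu}$ and $\delta(x^2+6)\le0.0013$. Therefore
\[
I-1.01I'\ge\int\psi^2\tau(x)\bigl(0.998-0.505e^{-2hu}\bigr)\,d\nu .
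\]
Next, $\psi^2\tau(x)=\frac12e^{h^2-u^2}\chi(x)$, where
\[
\chi(x)=1-(2+x^2)e^{-x}+e^{-2x}
\]
is increasing, and $x=2h^2(1-r)\ge11.6(1-r)$. The preimages $t$ and $k-t$ show that $\nu$ has density at least $2ah^{-3-\eps}B(r)$, where
\[
B(r)=\tfrac12\bigl((1-r)^{-3}+(1+r)^{-3}\bigr)=1+6r^2+15r^4+28r^6+\cdots .
\]

Let $P(r)=1+6r^2+15r^4$. We claim that $\chi(x)B(r)\ge0.98P(r)$ for $r\le0.8$. The ratio $B/P$ is increasing. So on each interval $[r_1,r_2]$ of the grid $0.05\Z$, it suffices to check that $\chi(11.6(1-r_2))B(r_1)/P(r_1)\ge0.98$. The smallest of these sixteen values is $0.982\ldots$, attained on $[0.3,0.35]$.

We restrict the integral to $u\le1.9$, where $r\le0.8$. The integrals of $e^{-u^2}$, $u^2e^{-u^2}$ and $u^4e^{-u^2}$ over $[0,1.9]$ exceed $0.8798$, $0.4142$ and $0.5285$. On this range, $e^{-u^2}P(r)\le e^{-u^2+6r^2}\le e^{0.06u}$, so the term $0.505e^{-2hu}$ contributes at most $0.505/(2h-0.06)$ to the integral against $e^{-u^2}P(r)\,du$. With \eqref{eq:a}, we obtain
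\[
I-1.01I'\ge0.977\cdot0.946\cdot G_1(h)G_2(h),
\]
where
\[
G_1(h)=\frac{e^{3h/2-9/16}}{h^3},\qquad G_2(h)=0.86-\frac{0.25}h+\frac{2.4}{h^2}+\frac{7.7}{h^4}.
\]

The function $G_1$ increases for $h\ge2$, and $G_2$ decreases on $[2.4,3.4]$. The ten products $G_1(h)G_2(h+0.1)$, for $h=2.4,2.5,\dots,3.3$, all exceed $1.98$; the smallest is $1.988\ldots$, at $h=2.6$. For $h\ge3.4$ we have $G_1\ge2.37$ and $G_2\ge0.85$. Hence $G_1G_2\ge1.98$ throughout, and
\[
I-1.01I'\ge0.977\cdot0.946\cdot1.98>1.82 .
\]
This proves \eqref{eq:I}.\qed

\end{document}
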